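\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The equivariant spectrum determines every smooth sphere of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the inverse spectral problem for rotationally symmetric metrics on $\S^n$, $n \geq 2$. Let $\Sigma_l(g)$ be the set of Laplace eigenvalues of such a metric with angular momentum $l$. We prove that two smooth metrics of revolution are isometric as soon as $\Sigma_l(g) = \Sigma_l(\tilde g)$ for all $l$ in a set $\mathcal{L} \subset \N^{\star}$ with $\sum_{l \in \mathcal{L}} \frac1l = +\infty$. No analyticity, mirror symmetry, genericity or single well condition is required. For $n=2$ the poles may be conical. This answers, in complex dimension one, the question of Dryden, Guillemin and Sena-Dias whether the equivariant spectrum determines a toric K\"ahler metric. The proof is based on the Complex Angular Momentum method.

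\vspace{0.5cm}
\noindent \textit{Keywords}. Inverse spectral problems, surfaces of revolution, equivariant spectrum, complex angular momentum.\\
\textit{2020 Mathematics Subject Classification}. Primary 58J53; Secondary 34A55, 58J50.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

This paper deals with metrics on the sphere $\S^n$ which are invariant under the rotations about an axis. The Laplacian of such a metric commutes with these rotations, so each of its eigenspaces splits according to the angular momentum. The list of the eigenvalues, together with the angular momenta they carry, is called the equivariant (or joint) spectrum. We study the following problem:
\begin{center}
\emph{Is a smooth metric of revolution on $\S^n$ determined, up to isometry, by its equivariant spectrum?}
\end{center}
For $n=2$ this is the case of complex dimension one in a question of Dryden, Guillemin and Sena-Dias (\cite{DGS1}, Question 1.5), who ask whether the equivariant spectrum of a toric K\"ahler orbifold determines its metric. The best answer known to us is due to Dryden, Macedo and Sena-Dias \cite{DMS}. It concerns the ``single well'' metrics on $\S^2$, which have only one equator. We show that the answer is positive for all smooth metrics of revolution, in every dimension.

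Our tool is the Complex Angular Momentum (CAM) method, which goes back to Regge \cite{Reg}. We borrow it from inverse scattering at fixed energy, in the form used by Ramm \cite{Ram}, Daud\'e and Nicoleau \cite{DN} and Gobin \cite{Go}. In these works the data at integer angular momenta are interpolated by a holomorphic function of controlled growth, and the potential is then recovered by an argument of Borg-Marchenko type.

On a closed manifold a new difficulty appears. There is no boundary and no infinity at which to measure, and the interpolation only provides the \emph{transmission} coefficient of a scattering problem on the line. This gives the product of the two reflection coefficients, whereas the uniqueness theorems require one of the factors. Most of the paper is devoted to separating these two factors.

\subsection{Description of the model}

\begin{definition}\label{defclass}
The class $\mathcal{R}_n$ consists of the metrics
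\[ g = dr^2 + f(r)^2 g_{\S^{n-1}}, \quad 0<r<L, \]
where $L>0$ and $f \in C^\infty([0,L])$ satisfies the following conditions.
\begin{enumerate}
\item $f>0$ on $(0,L)$, and $f^{(2k)}(0) = f^{(2k)}(L) = 0$ for all $k \geq 0$.
\item The numbers $\alpha_- = f'(0)$ and $\alpha_+ = -f'(L)$ are positive. If $n \geq 3$, they are equal to $1$.
\end{enumerate}
\end{definition}
\noindent
The smooth metrics of revolution on $\S^n$ are those with $\alpha_\pm = 1$. For $n=2$, the metrics with $1/\alpha_\pm \in \N^\star$ are the compact toric K\"ahler orbifolds of complex dimension one.

For $l \in \N^\star$, let $Y_l$ be a spherical harmonic of degree $l$ on $\S^{n-1}$. We denote by $\Sigma_l(g)$ the set of the $\lambda$ for which $-\Delta_g (uY_l) = \lambda\, uY_l$ has a solution $u(r) \not\equiv 0$ with finite Dirichlet energy. The equivariant spectrum determines all the sets $\Sigma_l(g)$.

To separate the variables we put
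\[ x = \int \frac{dr}{f(r)} \in \R, \quad W(x) = f(r)^2, \quad \beta = \frac{n-2}{2}, \quad v = f^{\beta} u. \]
The variable $x$ is defined up to a translation, and exchanging the poles amounts to the reflection $x \mapsto -x$. From now on primes denote derivatives in $x$. The eigenvalue equation becomes
\begin{equation}\label{eq}
v'' = (\nu^2 + Q)\, v, \qquad Q(x,z) = q(x) + z W(x),
\end{equation}
with $\nu = l + \beta$, $z = -\lambda - C_0$ and
\begin{equation}\label{defq}
q = \frac{(W^{\beta/2})''}{W^{\beta/2}} - \beta^2 + C_0 W = \beta^2 (f_r^2-1) + \beta f f_{rr} + C_0 f^2 .
\end{equation}
The constant $C_0$ is chosen below. Finite energy means that $v \in H^1(\R)$.

\begin{lemma}\label{ends}
Near $x = \pm\infty$, the functions $W$ and $q/W$ are smooth functions of $\tau = e^{-2\alpha_\pm |x|} \in [0,\varepsilon)$, and $W$ has a simple zero at $\tau=0$.
\end{lemma}

\begin{proof}
Near $r=0$ the function $\frac1f - \frac{1}{\alpha_- r}$ is smooth and odd, so $\tau/r^2$ is smooth, even and positive. The same is true of $W/r^2$, and $q/W$ is smooth and even by (\ref{defq}). A smooth even function of $r$ is a smooth function of $r^2$ (see \cite{Wh}), hence of $\tau$. The other pole is treated in the same way.
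\end{proof}
\noindent
We take $C_0=0$ if $n=2$, so that $q=0$. If $n \geq 3$ we take $C_0$ large, and the same for the two metrics to be compared. In both cases,
\begin{equation}\label{qpos}
0 \leq q \leq C W .
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $n \geq 2$, and let $g, \tilde g \in \mathcal{R}_n$ have profiles $f$ on $[0,L]$ and $\tilde f$ on $[0,\tilde L]$. Suppose that
\[ \Sigma_l(g) = \Sigma_l(\tilde g), \quad \forall l \in \mathcal{L}, \]
for a set $\mathcal{L} \subset \N^\star$ such that
\[ \sum_{l \in \mathcal{L}} \frac1l = +\infty. \]
Then $L = \tilde L$, and either $\tilde f(r) = f(r)$ for all $r$, or $\tilde f(r) = f(L-r)$ for all $r$. In particular $g$ and $\tilde g$ are isometric.
\end{theorem}

\begin{coro}
Two smooth metrics of revolution on $\S^n$ with the same equivariant spectrum are isometric. The same holds for two compact toric K\"ahler orbifolds of complex dimension one.
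\end{coro}

\begin{remark}
\begin{enumerate}
\item The profile is arbitrary. It may have infinitely many critical points, be constant on intervals, or be symmetric on some parts and not on others.
\item The set $\mathcal{L}$ may have density zero. For instance, the prime angular momenta suffice. We do not know whether the M\"untz condition $\sum 1/l = +\infty$ can be weakened.
\item We use the exact eigenvalues and their angular momenta. We make no claim about the spectrum without its labels, nor about toric metrics in complex dimension two or more.
\end{enumerate}
\end{remark}
\noindent
Let us compare Theorem \ref{main} with earlier work.
\begin{itemize}
\item {\it Equivariant spectrum.} The reconstruction of a surface of revolution from its joint spectrum was studied by B\'erard \cite{Be} and Gurarie \cite{Gu}. Dryden, Guillemin and Sena-Dias \cite{DGS2} determine an $\S^1$-invariant metric on $\S^2$ when the second derivative of its symplectic potential is even and convex. In \cite{DMS} this function is only assumed to be a single well. These two papers use only the asymptotic equivariant spectrum.
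\item {\it Spectrum without labels.} Br\"uning and Heintze \cite{BH} prove uniqueness among surfaces of revolution with a mirror symmetry. Zelditch \cite{Ze} proves it among analytic surfaces of revolution of simple type, under non-degeneracy conditions. For the length spectrum, where uniqueness can fail, see \cite{AM}.
\item {\it Semiclassical Schr\"odinger operators.} For large $l$, Equation (\ref{eq}) is a semiclassical problem on the line. Colin de Verdi\`ere \cite{CdV} recovers a potential from its semiclassical spectrum under a genericity condition (see also \cite{GW}). Some condition is needed there: Guillemin and Hezari \cite{GH} construct smooth potentials, not related by an isometry, whose spectra agree modulo $O(h^\infty)$. In our setting, the corresponding obstacle is that the semiclassical invariants give the two slopes of the profile at each small height, without telling which one is on the left.
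\end{itemize}

\subsection{Overview of the proof}

The argument has four steps.\\

\noindent
\underline{Step 1:} The set $\Sigma_l(g)$ gives the zeros of a Jost function $a(\nu,z)$ at $\nu = l+\beta$. For fixed $z$ this function is bounded and holomorphic in a half-plane of the variable $\nu$. As in \cite{Ram,Go}, the M\"untz condition then yields $a = \tilde a$ for complex $\nu$. Since this includes negative values of $\nu$, the reflection coefficients satisfy
\[ R^- R^+ = \tilde R^- \tilde R^+ . \]

\noindent
\underline{Step 2:} Following \cite{CdV,DMS}, we extract two families of semiclassical invariants from $a$. They leave two cases. If the two poles of $g$ have different Taylor expansions, then $g$ and $\tilde g$ coincide near the poles. Otherwise the four poles of $g$ and $\tilde g$ have the same Taylor expansion.\\

\noindent
\underline{Step 3:} In the first case, the function $a(R^+ - \tilde R^+)$ is holomorphic for $\nu \neq 0$. If the metrics differ, the local Borg-Marchenko Theorem gives its exact growth on both sides of the imaginary axis. The two growth rates do not match along the axis, and this contradicts subharmonicity.\\

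\noindent
\underline{Step 4:} In the second case, the four reflection coefficients have poles at the positive integers, with equal residues. The identity of Step 1 then forces
\[ S = R^- + R^+ - \tilde R^- - \tilde R^+ \]
to vanish at these integers. For smooth metrics we have no control on the growth of $S$ in $\nu$, so Carlson's Theorem does not apply. We take instead a Mellin transform in $z$ whose exponent depends on $\nu$. It decays faster than any exponential as $\Re \nu \to +\infty$, and we deduce that $S=0$. The sum and the product of $R^-$ and $R^+$ are then known, which ends the proof.\\

Section \ref{direct} is devoted to the direct problem and Section \ref{inverse} to the four steps above. The estimates needed in Step 4 are proved in Appendix \ref{app}.

\section{The direct problem}\label{direct}

We write $\sigma = \Re \nu$, and $[u,v] = uv'-u'v$ for the Wronskian. We denote by $\alpha_0$ the smallest of the numbers $\alpha_\pm$ attached to the metrics under consideration.

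\subsection{The Jost solutions and the Jost functions}

The Jost solutions of (\ref{eq}) are $F^\pm(x,\nu,z) = e^{\mp \nu x} h^\pm(x,\nu,z)$, where
\begin{equation}\label{volt}
h^-(x) = 1 + \int_{-\infty}^x \frac{1-e^{-2\nu(x-y)}}{2\nu}\, Q(y,z)\, h^-(y)\, dy
\end{equation}
and $h^+$ solves the symmetric equation on $(x,+\infty)$. Since $Q = O(e^{-2\alpha_0|x|})$, the Volterra series converge for $\sigma > -\alpha_0$ and $z \in \C$, and are holomorphic there. Moreover $h^\pm - 1$ and $(h^\pm)'$ are $O(e^{-2\alpha_0|x|})$ as $x \to \pm\infty$.

For $\nu \neq 0$ we define the Jost functions
\[ a = \frac{[F^+(\nu),F^-(\nu)]}{2\nu}, \quad b^- = \frac{[F^-(-\nu),F^+(\nu)]}{2\nu}, \quad b^+ = \frac{[F^-(\nu),F^+(-\nu)]}{2\nu}, \]
the first one for $\sigma>-\alpha_0$ and the others for $|\sigma|<\alpha_0$. In this strip,
\begin{equation}\label{conn}
F^\pm(\nu) = a(\nu) F^\mp(-\nu) + b^\mp(\nu) F^\mp(\nu).
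\end{equation}
The definitions, and the computation of $[F^+(\nu),F^+(-\nu)] = 2\nu$ by means of (\ref{conn}), give
\begin{equation}\label{unit}
b^+(-\nu) = -b^-(\nu), \qquad a(\nu)a(-\nu) + b^-(\nu) b^+(\nu) = 1.
\end{equation}
Translations and reflections in $x$ do not change $a$. The reflection $x \mapsto -x$ exchanges $b^-$ and $b^+$.

\begin{lemma}\label{basic}
Let $\sigma>0$.
\begin{enumerate}
\item We have $|h^\pm - 1| \leq e^{\|Q\|_{L^1}/|\nu|} - 1$, the derivatives $(h^\pm)'$ tend to $0$ at both ends, and
\[ a = \lim_{x \to \mp\infty} h^\pm(x) = 1 + \frac{1}{2\nu}\int_\R Q\, h^\pm\, dx. \]
\item If $z \geq 0$, or if $z = \nu s$ with $s \geq 0$, then $|a(\nu,z)| \geq 1$.
\item For $\nu = l+\beta$, the entire function $z \mapsto a(\nu,z)$ has order at most $\frac12$. Its zeros are simple, and they are the numbers $-\lambda-C_0$ with $\lambda \in \Sigma_l(g)$.
\end{enumerate}
\end{lemma}

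\begin{proof}
The kernel in (\ref{volt}) is bounded by $1/|\nu|$, and $(h^-)' = \int_{-\infty}^x e^{-2\nu(x-y)} Q h^- dy$. Computing the Wronskian at infinity gives the first point.

For the second, we multiply the equation $h''+2\nu h' = Qh$ satisfied by $h = h^-$ by $\bar h/\nu$, integrate, and take real parts:
\[ |a|^2 - 1 = \Re(1/\nu) \int_\R |h'|^2 dx + \int_\R \Re(Q/\nu)\, |h|^2 dx . \]
In both cases $\Re(Q/\nu) \geq 0$ by (\ref{qpos}).

For the third, let $|z| \geq 2$ and $X = \frac{\log|z|}{2\alpha_0}$. The integral of $|Q|$ over $|x|>X$ is bounded, so the Cauchy data of $F^\pm$ at $\pm X$ are bounded. Gronwall's Lemma for $(v, |z|^{-1/2}v')$ on $[-X,X]$ gives $|a| \leq \exp(C|z|^{1/2}\log|z|)$. Next, $a$ vanishes exactly when (\ref{eq}) has a nonzero solution in $H^1(\R)$. Then $z$ is real, $F^+$ and $F^-$ are real and proportional, and $2\nu\, \partial_z a = \int W F^+F^- dx \neq 0$.
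\end{proof}

\subsection{Asymptotics for large parameters}

\begin{prop}\label{largez}
Assume $\alpha_\pm=1$. There is $A>0$ such that, for each real $\nu \geq 1$,
\[ a(\nu,\kappa^2) \sim \frac{\Gamma(1+\nu)^2}{2\pi\nu}\, A^\nu \kappa^{-2\nu} e^{\kappa L}, \quad \kappa \to +\infty. \]
\end{prop}

\begin{proof}
We have $e^x \sim A_- r$ as $r \to 0$ and $e^{-x} \sim A_+(L-r)$ as $r \to L$, with $A_\pm>0$. The function $y = A_-^{-\nu} f^{1/2} F^-$ behaves like $r^{\nu+1/2}$ at $0$ and solves
\[ y_{rr} = \Big( \frac{\nu^2-\frac14}{r^2} + \kappa^2 + U(r) \Big) y, \]
where $U$ is independent of $\kappa$ and $|U| \leq C$ on $(0,L/2]$. The Volterra kernel of $\partial_r^2 - (\nu^2-\frac14)r^{-2}$ and its $r$-derivative are nonnegative. Hence, for large $\kappa$, $y$ and $y_r$ lie between the corresponding quantities for the two functions $\Gamma(1+\nu)(2/k)^\nu r^{1/2} I_\nu(kr)$ with $k^2 = \kappa^2 \pm C$. At $r = L/2$ this gives
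\[ y \sim (2\pi)^{-1/2}\, \Gamma(1+\nu)\, 2^\nu \kappa^{-\nu-1/2} e^{\kappa L/2}, \quad y_r \sim \kappa y. \]
We treat $F^+$ in the same way and take the Wronskian. The result follows with $A = 4A_-A_+$.
\end{proof}

For $\Re\zeta>0$ we set $p(x,\zeta) = \sqrt{\zeta^2+W(x)}$, with $\Re p>0$.

\begin{prop}\label{wkb}
Fix $\zeta$ with $\Re \zeta>0$. As $t \to +\infty$, uniformly in $x$,
\[ \log |F^-(x,t\zeta,t^2)| = t \Re\Big( \zeta x + \int_{-\infty}^x (p-\zeta)\, dy \Big) + O(1), \]
and symmetrically for $F^+$. Moreover,
\[ a(t\zeta,t^2) = e^{t J_0(\zeta) + t^{-1} J_1(\zeta)} \big(1+O(t^{-2})\big), \]
where
\[ J_0 = \int_\R (p-\zeta)\, dx, \qquad J_1 = \int_\R \Big( \frac{q}{2p} + \frac{W'^2}{32 p^5} \Big) dx . \]
\end{prop}

\begin{proof}
Note that $\inf_x \Re p>0$. Let
\[ Y = tp + Y_1 + \frac{Y_2}{t}, \quad Y_1 = -\frac{p'}{2p}, \quad Y_2 = \frac{q - Y_1' - Y_1^2}{2p}. \]
Then $Y'+Y^2 = t^2p^2+q+E$ with $\|E\|_{L^1} = O(t^{-1})$. We write
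\[ F^- = \exp\Big( t\zeta x + \int_{-\infty}^x (Y - t\zeta)\, dy \Big)\, \chi, \]
so that $\chi''+2Y\chi' = -E\chi$ and $\chi(-\infty)=1$. Since $\Re Y \geq ct$ for large $t$, the Volterra kernel of $\partial_x^2 + 2Y\partial_x$ is $O(t^{-1})$. Thus $\chi = 1+O(t^{-2})$ uniformly on $\R$, which proves the first assertion. For the second we let $x \to +\infty$. We have $\int Y_1 = 0$, and an integration by parts gives $\int Y_2 = \int (q+Y_1^2)/(2p) = J_1$.
\end{proof}

\subsection{Study of the reflection coefficient}

Where $a \neq 0$ we set $R^\pm = b^\pm/a$. The coefficient $R^+$ is the coefficient $R^-$ of the reflected equation, so we only study $R = R^-$. We also put
\[ \psi = \frac{F^+(\nu)}{a(\nu)} = F^-(-\nu) + R\, F^-(\nu). \]

\begin{lemma}\label{diff}
Let $Q_1$ and $Q_2$ be two potentials as in (\ref{eq}), and let $0<\sigma<\alpha_0$. If $a_1 a_2 \neq 0$, then
\begin{equation}\label{diffR}
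R_1 - R_2 = \frac{1}{2\nu} \int_\R (Q_2-Q_1)\, \psi_1 \psi_2\, dx.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $[\psi_1,\psi_2]$ is $(Q_2-Q_1)\psi_1\psi_2$. This Wronskian tends to $0$ at $+\infty$. It tends to $2\nu(R_2-R_1)$ at $-\infty$, because $[F_1^-(-\nu),F_2^-(-\nu)] = O(e^{2(\alpha_0-\sigma)x})$.
\end{proof}

An exponential tail in a potential creates poles of the scattering coefficients which are not eigenvalues. They are known in physics as redundant poles \cite{Ma}. We need to know that none of them is missing.

\begin{prop}\label{poles}
Assume $\alpha_\pm=1$. Then $b^-$ extends holomorphically to $\{\sigma>0,\ \nu \notin \N^\star\} \times \C$. For each $m \in \N^\star$ and all but finitely many $z \geq 0$, the function $\nu \mapsto R(\nu,z)$ has a pole at $\nu=m$.
\end{prop}

\begin{proof}
By Lemma \ref{ends}, $Q \sim \sum_{i \geq 1} Q^{(i)}(z) e^{2ix}$ as $x \to -\infty$, where $i$ runs over the positive integers. The $Q^{(i)}$ are affine in $z$, and $Q^{(1)}$ is not constant. We define $c_0=1$ and
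\[ 4j(j-\nu)\, c_j = \sum_{i=1}^j Q^{(i)} c_{j-i}, \quad j \geq 1. \]
The function $\sum_{j \leq K} c_j e^{(2j-\nu)x}$ solves (\ref{eq}) up to an error $O(e^{(2K+2-\sigma)x})$ at $-\infty$. For $0<\sigma<K+1$, a Volterra equation with kernel $\nu^{-1}\sinh \nu(x-y)$ corrects it into an exact solution, by a term of the same size. This continues $F^-(x,-\nu,z)$ to $0<\sigma<K+1$, with at most simple poles at $1,\dots,K$.

The residue at $\nu=m$ is a solution of the form $\rho_m(z) e^{mx} + O(e^{(m+2)x})$, where $\rho_m$ is the residue of $c_m$. It is therefore $\rho_m(z) F^-(x,m,z)$, and the residue of $R$ is $-\rho_m(z)$. The recursion shows that $\rho_m$ is a polynomial of degree exactly $m$.
\end{proof}

The last result of this section is proved in Appendix \ref{app}. Its constants do not involve the higher derivatives of the metric, and this is what allows us to treat smooth metrics. For $\theta \in \R$ we set
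\[ \|u\|_\theta^2 = \int_\R |u|^2 e^{2\theta x}\, W dx. \]

\begin{prop}\label{key}
Assume $\alpha_\pm=1$. There is $C>0$ such that the following holds for all $s \geq 0$.
\begin{enumerate}
\item If $\sigma \geq \frac12$, then $\|\psi(\cdot,\nu,\nu s)\|_{\sigma-1/2} \leq C$.
\item If $N \in \N^\star$ and $\sigma = N-\frac12$, then
\[ \Big| \frac{d^{N+2}}{ds^{N+2}}\, R(\nu,\nu s) \Big| \leq \frac{C^N}{(1+s)^2}. \]
\end{enumerate}
\end{prop}

\section{The inverse problem}\label{inverse}

Throughout this section $g$ and $\tilde g$ satisfy the hypotheses of Theorem \ref{main}. Since $f = W^{1/2}$ and $r = \int_{-\infty}^x W^{1/2}$, it is enough to prove that $\tilde W = W$ up to a translation and a reflection.

\subsection{From integer to complex angular momenta}

\begin{prop}\label{samea}
We have $a(\nu,z) = \tilde a(\nu,z)$ for $\sigma>-\alpha_0$, $\nu \neq 0$ and $z \in \C$. Consequently, for $0<\sigma<\alpha_0$,
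\begin{equation}\label{product}
R^-R^+ = \tilde R^- \tilde R^+ .
\end{equation}
\end{prop}

\begin{proof}
Fix $z$. By Lemma \ref{basic} and Hadamard's factorization Theorem, the function
\[ \nu \mapsto a(\nu,z)\, \tilde a(\nu,0) - \tilde a(\nu,z)\, a(\nu,0) \]
vanishes on $\mathcal{L}+\beta$. It is bounded and holomorphic for $\sigma>\frac12$, and these zeros violate the Blaschke condition. Hence it vanishes identically.

If $n=2$, then $a(\nu,0) = \tilde a(\nu,0) = 1$ and $a = \tilde a$. Let $n \geq 3$ and $\nu \geq 1$. The quotient $\tilde a/a$ does not depend on $z \geq 0$, so by Proposition \ref{largez} we have $L = \tilde L$ and $\tilde a/a = (\tilde A/A)^\nu$. For $z=0$ this quotient tends to $1$ as $\nu \to +\infty$. Thus $A = \tilde A$, and $a = \tilde a$ by analytic continuation. Finally, (\ref{product}) follows from (\ref{unit}).
\end{proof}

\subsection{Comparison of the metrics near the poles}

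For small $w>0$ the equation $W(x)=w$ has exactly two solutions $x_-(w)<x_+(w)$. We set
\[ P_\pm(w) = |W'(x_\pm(w))|, \quad \text{so that} \quad \frac{dx_\pm}{dw} = \mp \frac{1}{P_\pm}. \]
By Lemma \ref{ends}, $P_\pm$ is smooth up to $w=0$ and $P_\pm(w) = 2\alpha_\pm w + O(w^2)$. The next Lemma is our version of the invariants of \cite{CdV,DMS}.

\begin{lemma}\label{slopes}
For all small $w>0$,
\[ x_+(w)-x_-(w) = \tilde x_+(w) - \tilde x_-(w), \qquad \{P_-(w),P_+(w)\} = \{\tilde P_-(w),\tilde P_+(w)\}. \]
\end{lemma}

\begin{proof}
Propositions \ref{wkb} and \ref{samea} give $J_0 = \tilde J_0$ and $J_1 = \tilde J_1$ for $\zeta>0$. Expanding in powers of $1/\zeta$, we see that the integrals
\[ \int_\R W^k dx \quad \text{and} \quad \int_\R \Big( qW^k + \frac{k(k-1)}{12}\, W^{k-2}W'^2 \Big) dx, \quad k \geq 1, \]
are the same for both metrics. By (\ref{defq}) and an integration by parts, the second one equals
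\[ \Big( \frac{k(k-1)}{12} - \frac{\beta k}{2} + \frac{\beta^2}{4} \Big) \int_\R W^{k-2}W'^2 dx + \int_\R (C_0W^{k+1} - \beta^2 W^k)\, dx. \]
So $\int W^k W'^2 dx$ is the same for both metrics when $k$ is large. By the Weierstrass Theorem, the images of the measures $dx$ and $W'^2dx$ under $W$ coincide on $(0,+\infty)$ with their analogues for $\tilde W$.

The first image measure gives the mass $x_+(w)-x_-(w)$ to $(w,+\infty)$. Near $0$ the two densities are $\frac{1}{P_-}+\frac{1}{P_+}$ and $P_-+P_+$. They determine the sum and the product of $P_-$ and $P_+$.
\end{proof}

Let $(W_1,q_1) = (W,q)$ and $(W_3,q_3) = (\tilde W,\tilde q)$. We denote by $(W_2,q_2)$ and $(W_4,q_4)$ their images under $x \mapsto -x$.

\begin{prop}\label{cases}
After suitable translations and a possible reflection, one of the following holds.
\begin{enumerate}
\item[(A)] $P_-(w) \neq P_+(w)$ for all small $w>0$, and $W - \tilde W$ has compact support.
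\item[(B)] The four numbers $\alpha_\pm$, $\tilde\alpha_\pm$ are equal, and for all $i,j \in \{1,\dots,4\}$ and $K \geq 0$,
\begin{equation}\label{flat}
|W_i - W_j| + |q_i-q_j| \leq C_K\, e^{Kx}\, W \quad \text{on } \R .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that the Taylor series of $P_-$ and $P_+$ at $0$ differ. Then $P_- \neq P_+$ on an interval $(0,\varepsilon)$. By Lemma \ref{slopes} and connectedness, $(\tilde P_-,\tilde P_+)$ equals $(P_-,P_+)$ on the whole interval, or $(P_+,P_-)$ on the whole interval. A reflection reduces the second case to the first. Then $\tilde x_- - x_-$ is constant, and we make it zero by a translation. Lemma \ref{slopes} gives $\tilde x_+ = x_+$, so (A) holds.

Assume now that $P_+-P_- = O(w^\infty)$. By Lemma \ref{slopes} the four functions $P_\pm$, $\tilde P_\pm$ have the same Taylor series. In particular the four exponents have a common value $\alpha$. The derivative of $x_-+x_+$ is $O(w^\infty)$, so after a translation $x_-+x_+ = O(w^\infty)$. We normalize $\tilde W$ in the same way. By Lemma \ref{slopes} again, $x_-$, $-x_+$, $\tilde x_-$ and $-\tilde x_+$ agree modulo $O(w^\infty)$. Inverting these functions, we find that the $W_j$ have the same Taylor series in $\tau = e^{2\alpha x}$ at $\tau=0$. By (\ref{defq}), so do the $q_j$. This proves (\ref{flat}) for $x \leq 0$. For $x \geq 0$ it holds because all the $W_j$ are comparable to $e^{-2\alpha|x|}$.
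\end{proof}

\subsection{First case: poles with different Taylor expansions}

We shall use the local Borg-Marchenko Theorem in the following form.

\begin{theorem}[\cite{Si}]\label{BM}
Let $U$ and $\tilde U$ be real, bounded and continuous on $[0,+\infty)$. For large $t>0$, let $m(t) = \varphi_y(0)/\varphi(0)$, where $\varphi$ is a nonzero $L^2$ solution of $\varphi_{yy} = (t^2+U)\varphi$, and define $\tilde m(t)$ similarly. If $m(t)-\tilde m(t) = O(e^{-2\varepsilon t})$ as $t \to +\infty$, then $U = \tilde U$ on $[0,\varepsilon]$.
\end{theorem}

\begin{prop}\label{caseA}
In case (A) we have $W = \tilde W$.
\end{prop}

\begin{proof}
Suppose not, and let $[x_1,x_2]$ be the smallest interval containing the support of $W-\tilde W$. By (\ref{defq}) it also contains the support of $q-\tilde q$. We take $z=t^2$ with $t \geq 1$ and set
\[ \Theta_t(\nu) = b^+(\nu,t^2) - \tilde b^+(\nu,t^2). \]

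\noindent
\underline{Step 1: Upper bounds.} Since $a = \tilde a$, Lemma \ref{diff} and (\ref{unit}) give, for $0<\sigma<\alpha_0$,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_t(\nu) &= \frac{1}{2\nu a} \int_{x_1}^{x_2} (\tilde Q - Q) F^- \tilde F^- dx, \\
\Theta_t(-\nu) &= -\frac{1}{2\nu a} \int_{x_1}^{x_2} (\tilde Q - Q) F^+ \tilde F^+ dx.
\end{aligned}
\end{equation}
The right-hand sides are holomorphic for $\sigma>0$, where $|a| \geq 1$. Hence $\Theta_t$ extends holomorphically to $\C \setminus \{0\}$. By Lemma \ref{basic}, the subharmonic functions
\[ u_t(\zeta) = \frac1t \log|\Theta_t(t\zeta)| \]
are bounded above on compact subsets of $\C\setminus\{0\}$, uniformly in $t$.

For $\Re\zeta>0$ we put
\[ \ell(\zeta) = \int_{x_1}^{x_2} p\, dx, \qquad D(\zeta) = \zeta(x_1+x_2) + \int_{-\infty}^{x_1} (p-\zeta)\, dx - \int_{x_2}^{+\infty} (p-\zeta)\, dx. \]
These functions are the same for both metrics, because $J_0 = \tilde J_0$. We define a harmonic function $H$ on $\C \setminus i\R$ by
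\[ H(\pm\zeta) = \Re\big( \ell(\zeta) \pm D(\zeta) \big), \quad \Re\zeta>0. \]
The growth rate of $|F^-|$ given by Proposition \ref{wkb} increases with $x$, and that of $|F^+|$ decreases. Inserting in (\ref{Theta}) their values at $x_2$ and at $x_1$ respectively, we obtain
\[ \limsup_{t \to +\infty} u_t(\zeta) \leq H(\zeta), \quad \zeta \notin i\R. \]

\noindent
\underline{Step 2: Equality holds at $\zeta = \pm1$.} Suppose that the inequality is strict at $\zeta=1$. The first integral in (\ref{Theta}) equals $[F^-,\tilde F^-](x_2)$. So Proposition \ref{wkb} provides $\varepsilon>0$ such that, for $\nu=t$ and $z=t^2$,
\begin{equation}\label{close}
\frac{(F^-)'}{F^-}(x_2) - \frac{(\tilde F^-)'}{\tilde F^-}(x_2) = O(e^{-2\varepsilon t}).
\end{equation}
Let $\mu = (1+W)^{1/4}$ and $y = \int_x^{x_2} \mu^2$. The function $\varphi = \mu F^-$ is an $L^2$ solution on $y \geq 0$ of
\[ \varphi_{yy} = (t^2+U)\varphi, \qquad U = \frac{\mu_{yy}}{\mu} + \frac{q}{\mu^4}, \]
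and $U$ is bounded. As $W$ and $\tilde W$ agree to infinite order at $x_2$, (\ref{close}) and Theorem \ref{BM} give $U = \tilde U$ on $[0,\varepsilon]$. By (\ref{defq}),
\[ U = \Big( \frac{1}{4(1+W)} + \frac{\beta}{2W} \Big) W_{yy} + \Phi(W,W_y), \]
where $\Phi$ is smooth on $(0,+\infty)\times\R$ and is the same for both metrics. Thus $W$ and $\tilde W$, as functions of $y$, solve the same second order equation with the same Cauchy data, and they agree near $y=0$. Since $x = x_2 - \int_0^y \mu^{-2}$, they agree as functions of $x$ near $x_2$. This contradicts the definition of $x_2$. The point $\zeta=-1$ is treated in the same way, with $F^+$ and $x_1$.\\

\noindent
\underline{Step 3: $H$ has no jump across $i\R \setminus\{0\}$.} By Step 2 there is a sequence $t_j \to +\infty$ such that $u = \limsup_j u_{t_j}$ satisfies $u(\pm1) = H(\pm1)$. By Fatou's Lemma, $u$ satisfies the sub-mean value inequality on every closed disc contained in $\C\setminus\{0\}$. Since $u \leq H$, equality at a point implies equality almost everywhere on each disc centered at this point and disjoint from $i\R$. Using chains of discs, we get $u=H$ almost everywhere.

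Let $k>0$. We have $|p-\zeta| \leq W/|\zeta|$, since $p$ and $\zeta$ lie in the same closed quadrant. By dominated convergence, $H$ has limits $H_+$ and $H_-$ at $ik$ from the right and from the left, and
\begin{equation}\label{jump}
\frac{H_+-H_-}{2} = \int_{-\infty}^{x_1} (W-k^2)_+^{1/2}\, dx - \int_{x_2}^{+\infty} (W-k^2)_+^{1/2}\, dx .
\end{equation}
We apply the sub-mean value inequality on discs of a fixed small radius, centered at points where $u=H$ and which tend to $ik$ from one side. We then let the radius tend to $0$. This gives $H_\pm \leq \frac12(H_++H_-)$, hence $H_+=H_-$.\\

\noindent
\underline{Step 4: Conclusion.} We multiply (\ref{jump}) by $k^{2j-2}$ and integrate over $k>0$. This gives
\[ \int_{-\infty}^{x_1} W^j dx = \int_{x_2}^{+\infty} W^j dx, \quad \forall j \geq 1. \]
Therefore $W$ has the same distribution on these two half-lines. Comparing the densities near $0$ we get $P_-=P_+$ there, which contradicts (A).
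\end{proof}

\subsection{Second case: poles with the same Taylor expansion}

We now assume (B). If $n=2$ and the common exponent $\alpha$ is not $1$, we replace $(x,\nu,W)$ by $(\alpha x,\nu/\alpha,W/\alpha^2)$. This preserves (\ref{eq}), (\ref{flat}) and the equality $a = \tilde a$, so we may assume that $\alpha=1$.

Let $Q_j$, $\psi_j$ and $R_j$ be attached to $(W_j,q_j)$. The four equations have the same function $a$, and $(R_1,R_2,R_3,R_4) = (R^-,R^+,\tilde R^-,\tilde R^+)$. We set
\[ S = R_1+R_2-R_3-R_4 . \]
By (\ref{product}) we have $R_1R_2 = R_3R_4$, which can be rewritten as
\begin{equation}\label{alg}
R_1\, S = (R_1-R_3)(R_1-R_4).
\end{equation}
Because of (\ref{flat}), the integral in (\ref{diffR}) converges for every $\sigma>0$. So the functions $a^2(R_i-R_j)$ and $a^2S$ are holomorphic on $\{\sigma>0\}\times\C$, and (\ref{diffR}) remains valid there.

\begin{lemma}\label{integers}
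For every $m \in \N^\star$, the function $z \mapsto S(m,z)$ is identically zero.
\end{lemma}

\begin{proof}
For $z \geq 0$ the right-hand side of (\ref{alg}) is holomorphic at $\nu=m$. By Proposition \ref{poles}, $R_1$ has a pole there for all but finitely many such $z$. Hence $S(m,z)=0$ for these $z$, and then for all $z$ by analyticity.
\end{proof}

We now pass from integer to complex angular momenta for the second time.

\begin{prop}\label{Szero}
The function $S$ is identically zero.
\end{prop}

\begin{proof}
We fix $s_0 \geq 0$ and write $\mathcal{S}(\nu,s) = S(\nu,\nu(s_0+s))$.\\

\noindent
\underline{Step 1: A Mellin transform.} For $\sigma \geq \frac12$, Lemma \ref{basic} gives $|a(\nu,\nu s_0)| \geq 1$, and $|a(\nu,\nu s)| \leq Ce^{C|s|}$ for complex $s$. By the Cauchy inequalities there is $\eta>0$ such that $|a(\nu,\nu(s_0+s))| \geq \frac12$ for $|s| \leq 2\eta$ and $\sigma \geq \frac12$. For these parameters $|\psi_j| \leq Ce^{-\sigma x}$. Hence (\ref{diffR}) and (\ref{flat}) show that, in each strip $\frac12 \leq \sigma \leq K$,
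\[ \mathcal{S}(\nu,s) = \sum_{k \geq 0} \mathcal{S}_k(\nu) s^k, \qquad |\mathcal{S}_k(\nu)| \leq C_K (2\eta)^{-k}. \]
In the same strip and for real $s \geq 0$, we use (\ref{flat}) with the exponent $2\sigma-1$ and the first part of Proposition \ref{key}:
\[ |\mathcal{S}(\nu,s)| \leq C_K(1+s) \max_j \|\psi_j\|^2_{\sigma-1/2} \leq C_K'(1+s). \]
We may therefore define
\[ M(\nu) = \sum_{k \geq 0} \frac{\mathcal{S}_k(\nu)}{k-\nu-2}\, \eta^{k-\nu-2} + \int_\eta^{+\infty} s^{-\nu-3}\, \mathcal{S}(\nu,s)\, ds, \]
which is the finite part of $\int_0^{+\infty} s^{-\nu-3} \mathcal{S}\, ds$. By Lemma \ref{integers}, each $\mathcal{S}_k$ vanishes on $\N^\star$. So the quotients in the series have no poles, and by the maximum principle they are $O((2\eta)^{-k})$ in each strip. Thus $M$ is holomorphic for $\sigma>\frac12$, continuous for $\sigma \geq \frac12$, and bounded in each strip $\frac12 \leq \sigma \leq K$.\\

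\noindent
\underline{Step 2: $M$ is identically zero.} Let $\sigma = N-\frac12$ with $N \in \N^\star$. The power $s^{k-\nu-3}$ is integrable at $0$ if $k \geq N+2$, and at infinity if $k \leq N+1$. Hence
\[ M(\nu) = \int_0^{+\infty} s^{-\nu-3} \Big( \mathcal{S}(\nu,s) - \sum_{k \leq N+1} \mathcal{S}_k(\nu)s^k \Big) ds . \]
Taylor's formula and Fubini's Theorem give
\begin{equation}\label{Mline}
M(\nu) = \frac{B(N+2,\nu+1-N)}{(N+1)!} \int_0^{+\infty} s^{N-1-\nu}\, \partial_s^{N+2} \mathcal{S}(\nu,s)\, ds,
\end{equation}
where $B$ is the Beta function. Here $|s^{N-1-\nu}| = s^{-1/2}$ and $|B(N+2,\nu+1-N)| \leq B(1,\frac12) = 2$. We apply the second part of Proposition \ref{key} to each $R_j$. This justifies the use of Fubini's Theorem and yields
\[ \sup_{\sigma = N-1/2} |M(\nu)| \leq \frac{C^N}{N!}. \]
Now fix $\nu$ with $\sigma>\frac12$. For large $N$, the three lines Theorem between the abscissas $\frac12$ and $N-\frac12$ gives
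\[ |M(\nu)| \leq C \Big( \frac{C^N}{N!} \Big)^{\frac{\sigma-1/2}{N-1}} . \]
The right-hand side tends to $0$ as $N \to +\infty$. Hence $M=0$ for $\sigma \geq \frac12$.\\

\noindent
\underline{Step 3: $S$ is a polynomial in $z$.} Let $\sigma=\frac12$ and $\phi(s) = \frac{d^3}{ds^3} S(\nu,\nu s)$. This function is integrable on $[0,+\infty)$ by Proposition \ref{key}. Since $s_0$ was arbitrary, (\ref{Mline}) with $N=1$ shows that
\[ \int_0^{+\infty} s^{-\nu} \phi(s_0+s)\, ds = 0, \quad \forall s_0 \geq 0. \]
To solve this Abel equation we replace $s_0$ by $s_0+y$, multiply by $y^{\nu-1}$ and integrate over $y>0$. We get $\frac{\pi}{\sin\pi\nu}\int_{s_0}^{+\infty} \phi = 0$ for all $s_0 \geq 0$, so $\phi=0$. By analytic continuation, $\partial_z^3 S$ vanishes identically.\\

\noindent
\underline{Step 4: $S \to 0$ as $z \to +\infty$.} Let $\nu>0$ be real, $z \geq 1$, and $\omega_j = e^{\nu x}\psi_j = h_j^+/a$. As $Q_j \geq 0$, the Volterra equation shows that $h_j^+$ is positive and nonincreasing. By Lemma \ref{basic},
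\[ 0<\omega_j \leq 1, \qquad z\int_\R W_j \omega_j\, dx \leq \int_\R Q_j\omega_j\, dx \leq 2\nu . \]
In particular $\omega_j(x) \leq 2\nu \big(z\int_{-\infty}^x W_j\big)^{-1}$, so $\omega_j \to 0$ uniformly on each half-line $[x_0,+\infty)$ as $z \to +\infty$. We use (\ref{flat}) with $K=2\nu$ and $K=2\nu+1$ in (\ref{diffR}), and find
\[ |R_i-R_j| \leq C \int_\R zW_i\,\omega_i \min(1,e^x)\, \omega_j\, dx \leq C' \sup_x \big( \min(1,e^x)\, \omega_j(x) \big) \longrightarrow 0. \]
So the polynomial $S(\nu,\cdot)$ is zero for every $\nu>0$. The Proposition follows by analytic continuation.
\end{proof}

\subsection{End of the proof}

We recall the uniqueness theorem of Faddeev and Marchenko.

\begin{theorem}[see \cite{DT}]\label{FM}
A real potential $Q$ on the line with $\int (1+x^2)|Q|\,dx<+\infty$ and without bound states is determined, among such potentials, by its left reflection coefficient.
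\end{theorem}

In case (A), Theorem \ref{main} follows from Proposition \ref{caseA}. In case (B), Proposition \ref{Szero} and (\ref{alg}) give
\[ (b^- - \tilde b^-)(b^- - \tilde b^+) = 0. \]
Both factors are holomorphic on the connected set $\{|\sigma|<1,\ \nu \neq 0\}\times\C$, so one of them vanishes identically. After a reflection of $\tilde W$ we may assume that $R^- = \tilde R^-$. For $z \geq 0$ the potentials $Q$ and $\tilde Q$ are nonnegative, hence without bound states, and $k \mapsto R^-(-ik,z)$ is their common left reflection coefficient. Theorem \ref{FM} gives
\[ q+zW = \tilde q + z\tilde W, \quad \forall z \geq 0. \]
Therefore $W = \tilde W$, and Theorem \ref{main} is proved. \qed

\appendix

\section{Estimates on the Green operator}\label{app}

We prove Proposition \ref{key}. Here $\alpha_\pm=1$, so $W$ is comparable to $e^{-2|x|}$. We take $\sigma>0$ and $z=\nu s$ with $s \geq 0$, so that $|a| \geq 1$.

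\subsection{A formula for the derivatives of the reflection coefficient}

The Green operator $G$ of $-\partial_x^2+\nu^2+Q$ has the kernel
\[ G(x,y) = \frac{F^-(\min(x,y))\, F^+(\max(x,y))}{2\nu a}. \]
By Lemma \ref{basic} we have, locally uniformly in $(\nu,s)$,
\begin{equation}\label{kernel}
|G(x,y)| + |\partial_x G(x,y)| \leq Ce^{-\sigma|x-y|}, \qquad |\psi(x)| \leq Ce^{-\sigma x}.
\end{equation}
We set $Tu = G(\nu Wu)$. By (\ref{kernel}), $T$ is bounded on the space $e^{-\sigma x}L^\infty(\R)$, and its range consists of functions which are $o(e^{-\sigma x})$ at $-\infty$.

If $\hat\psi$ is attached to another potential $\hat Q = O(W)$ with $\hat a \neq 0$, then
\begin{equation}\label{LS}
\hat\psi = \psi - G\big((\hat Q - Q)\hat\psi\big).
\end{equation}
Indeed, the difference of the two sides solves (\ref{eq}) and decays at $+\infty$, so it is a multiple of $\psi$. It is $o(e^{-\sigma x})$ at $-\infty$, so it is zero.

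\begin{lemma}\label{deriv}
Let $J \in \N^\star$, $0<\sigma<J$ and $\nu \notin \N^\star$. Then
\[ \frac{d^J}{ds^J}\, R(\nu,\nu s) = \frac{(-1)^J J!}{2} \int_\R \psi\, (T^{J-1}\psi)\, W dx . \]
\end{lemma}

\begin{proof}
Let $\hat Q = Q+\varepsilon\nu W$ with $\varepsilon$ small. By (\ref{LS}), $\hat\psi = \sum_{k \geq 0} (-\varepsilon T)^k\psi$. For $0<\sigma<1$, Lemma \ref{diff} gives $\hat R - R = -\frac{\varepsilon}{2}\int \psi\hat\psi\, W dx$, and the formula follows in this range.

To extend it, we check that the integral converges locally uniformly for $0<\sigma<J$, so that it is holomorphic there. Let $\theta_k = \sigma(1-2k/J)$. Since $0<\theta_{k-1}-\theta_k<2$, we have $We^{-\theta_{k-1}x} \leq Ce^{-\theta_kx}$. For $1 \leq k \leq J-1$ we have $|\theta_k|<\sigma$, so (\ref{kernel}) gives $|T^k\psi| \leq Ce^{-\theta_kx}$ by induction. The integrand is thus $O(We^{-2\sigma x/J})$, which is integrable.
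\end{proof}

\subsection{Weighted estimates}

The choice $z=\nu s$ makes the following estimates independent of $\operatorname{Im}\nu$.

\begin{lemma}\label{energy}
Let $|\theta|<\sigma$ and $\delta = (\sigma^2-\theta^2)/\sigma$. There is a constant $C$, depending only on $W$, such that
\begin{equation}\label{T1}
\|Tu\|_\theta \leq \frac{C}{s+\delta}\, \|u\|_\theta
\end{equation}
and
\begin{equation}\label{T2}
\|Tu\|_{\theta-1} \leq \frac{C}{\delta}\, \|u\|_{\theta+1}.
\end{equation}
\end{lemma}

\begin{proof}
If one of the right-hand sides is finite, then $e^{\theta x}Wu \in L^2(\R)$. By (\ref{kernel}) and Young's inequality, $V = e^{\theta x}Tu$ belongs to $H^1(\R)$, and it solves
\[ -\frac1\nu (\partial_x-\theta)^2 V + \Big( \nu + \frac q\nu + sW \Big) V = e^{\theta x}Wu . \]
For $\nu = \sigma+ik$ and $\xi \in \R$,
\[ \Re \frac{(\xi+i\theta)^2}{\nu} = \frac{\sigma(\xi^2-\theta^2)+2k\theta\xi}{\sigma^2+k^2} \geq -\frac{\theta^2}{\sigma}. \]
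We pair the equation with $V$ and take real parts. Plancherel's formula and $q \geq 0$ give
\[ \int_\R (\delta+sW)|V|^2 dx \leq \int_\R e^{\theta x}W|u|\,|V|\, dx . \]
Since $W$ is bounded, the Cauchy-Schwarz inequality yields (\ref{T1}). It also yields $\delta\|V\|_{L^2} \leq \|e^{\theta x}Wu\|_{L^2}$. As $W \leq Ce^{2x}$, we have $\|Tu\|_{\theta-1} \leq C\|V\|_{L^2}$ and $\|e^{\theta x}Wu\|_{L^2} \leq C\|u\|_{\theta+1}$, whence (\ref{T2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\sigma \geq \frac12$ and $\theta = \sigma-\frac12$. Then $\delta = 1-\frac{1}{4\sigma} \geq \frac12$, and $\|e^{-\nu x}\|_\theta^2 = \int e^{-x}W dx$ is a finite constant. Formula (\ref{LS}) with $\hat Q=0$ reads
\[ \psi = e^{-\nu x} - T\Big( \Big(s+\frac{q}{\nu W}\Big)e^{-\nu x} \Big). \]
The first assertion follows from (\ref{qpos}) and (\ref{T1}).

Let now $\sigma = N-\frac12$, so that $\theta = N-1$. Two more applications of (\ref{T1}) give
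\[ \|T^2\psi\|_{N-1} \leq \frac{C}{(1+s)^2}. \]
We then apply (\ref{T2}) successively with $\theta = N-2j$ for $j=1,\dots,N-1$. The corresponding values of $\delta$ are
\[ \frac{(2j-\frac12)(2N-2j-\frac12)}{N-\frac12} \geq \frac{j(N-j)}{N}. \]
Since $N^{N-1} \leq e^N (N-1)!$, we obtain
\[ \|T^{N+1}\psi\|_{-(N-1)} \leq \frac{C^N N^{N-1}}{((N-1)!)^2\,(1+s)^2} \leq \frac{(Ce)^N}{(N-1)!\,(1+s)^2}. \]
By Lemma \ref{deriv} with $J=N+2$ and the Cauchy-Schwarz inequality,
\[ \Big| \frac{d^{N+2}}{ds^{N+2}} R(\nu,\nu s) \Big| \leq \frac{(N+2)!}{2}\, \|\psi\|_{N-1}\, \|T^{N+1}\psi\|_{-(N-1)} \leq \frac{C(N+2)^3(Ce)^N}{(1+s)^2}. \]
This is the second assertion, with a larger constant.
\end{proof}

\end{document}
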